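# A short proof of the Heintze–Karcher inequality for metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketterer proved the Heintze–Karcher inequality for essentially non-branching $CD(K,N)$ spaces using the localization theory of Cavalletti and Mondino. We prove the same theorem directly from the definition of $CD(K,N)$, including the existence of the surface measure and the mean curvature. One contraction estimate shows both that normal rays almost never branch and that they carry continuous densities. A second application of the curvature condition gives the inequality.

## 1. Known results and what is new

Heintze and Karcher [HK] bounded the volume of a tube around a hypersurface in terms of its mean curvature and a lower Ricci bound. Bayle [B] extended this to weighted manifolds. Ketterer [K1, Theorem 1.1] extended it to essentially non-branching $CD(K,N)$ spaces.

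Ketterer's is the only proof I know in this generality, and the later work [BKMW] rests on the same tools. His final computation is short. The difficulty lies in the localization theory that he quotes, which is due to Cavalletti and Mondino [CM1], following Klartag [Kl] in the smooth case. The survey [C2] presents this theory.

**What is new here is the proof, not the inequality.** We assume none of the results in the left column below.

| Ingredient of the known proof | Replacement |
|---|---|
| Existence and uniqueness of optimal maps [GRS, CM2] | Uniqueness is needed only on the real line |
| Negligibility of branching points, by optimal maps and measurable selection [C1, C2] | Branching points lie in countably many bisectors, and bisectors are null |
| A measurable section of the ray partition [BC, C2] | The foot point on the hypersurface, which is continuous |
| Absolute continuity and regularity of conditional measures [BC] | One Harnack inequality for upper and lower densities on the line |
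| Maximality of almost every ray [CMi, Theorem 7.10] | Not needed |
| Curvature of the rays [CM1, Theorem 4.2] | The same test transport, justified by projecting to the line |
| Mollification and Sturm comparison [K1, §4] | Monotonicity of a difference quotient |

Several ideas are borrowed. The doubling contradiction in Lemma 2 comes from [G, CH], and the splicing of geodesics from [RS, GRS, CM2]. Lemma 1 is a variant of the density bounds in [CM2]. Contracting along rays to gain regularity is an idea of [BC]. The test transport in Lemma 5, with its choice of lengths, is from [CM1].

The proof of the main theorem quotes only these standard facts.

* A $CD(K,N)$ space with full support and $N<\infty$ is proper and geodesic [S].
* An optimal plan restricted to a subinterval of time is optimal. On $\mathbb R$, the monotone coupling is the unique optimal coupling for the quadratic cost [V].
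* The theorems of Arzelà–Ascoli and Prokhorov, the existence and uniqueness of conditional probabilities, and the almost everywhere differentiability of monotone functions.

## 2. The statement

### Spaces

Fix $K\in\mathbb R$ and $1<N<\infty$, and put $\kappa=K/(N-1)$. Let $\operatorname{sn}$ and $\operatorname{cs}$ solve $v''+\kappa v=0$ with $(v(0),v'(0))=(0,1)$ and $(1,0)$ respectively. Put $\pi_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$, and $\pi_\kappa=\infty$ otherwise. Define
$$
\sigma_t(\theta)=\frac{\operatorname{sn}(t\theta)}{\operatorname{sn}\theta},\qquad
\tau_t(\theta)=t^{1/N}\sigma_t(\theta)^{1-1/N},\qquad
J_\lambda(r)=\Big(\operatorname{cs}r+\frac{\lambda}{N-1}\operatorname{sn}r\Big)_+^{N-1},
$$
with $\sigma_t(0)=t$ and $\sigma_t(\theta)=\infty$ for $\theta\ge\pi_\kappa$.

As in [K1], $(X,d)$ is complete and separable, and $\mathfrak m$ is a finite Borel measure with full support. A *plan* is a probability measure $\Pi$ on constant-speed minimizing geodesics $\gamma:[0,1]\to X$. We write $\mu_t$ for the law of $\gamma_t$. The plan is *optimal* if $(\gamma_0,\gamma_1)$ is an optimal coupling for the cost $d^2$. We make two assumptions.

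**$CD(K,N)$.** Any two boundedly supported probability measures $\mu_0,\mu_1\ll\mathfrak m$ are joined by an optimal plan such that, for each $t\in(0,1)$, we have $\mu_t=\rho_t\mathfrak m$ and, almost surely,
$$
\rho_t(\gamma_t)^{-1/N}\ge\tau_{1-t}(\theta)\rho_0(\gamma_0)^{-1/N}+\tau_t(\theta)\rho_1(\gamma_1)^{-1/N},\qquad\theta=d(\gamma_0,\gamma_1).\tag{CD}
$$

**Essential non-branching.** Every optimal plan with $\mu_0,\mu_1\ll\mathfrak m$ is concentrated on a set in which no two distinct geodesics agree on an initial interval $[0,\varepsilon)$.

### Rays

Let $\Omega\subset X$ be Borel, with nonempty boundary $S$ and $\mathfrak m(S)=0$. The signed distance
$$u=d(\cdot,\Omega)-d(\cdot,X\setminus\Omega)$$
vanishes exactly on $S$. It is $1$-Lipschitz because $X$ is geodesic. Write $x\sim y$ if $|u(x)-u(y)|=d(x,y)$, and put $R(x)=\{y:y\sim x\}$. The triangle inequality gives:

**(R1)** If $x\sim y$, then $u$ is an isometry on every geodesic from $x$ to $y$.

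**(R2)** If $x\sim y\sim z$ and $u(x)\le u(y)\le u(z)$, then $x\sim z$.

Call $x$ *regular* if $u$ is injective on $R(x)$, and let $G$ be the set of regular points.

For $x\in G$, any two points of $R(x)$ are related. If their levels lie on opposite sides of $u(x)$, this is (R2). Otherwise, by (R1) and injectivity, a geodesic from $x$ to the farther point passes through the nearer one. So $u$ maps $R(x)$ isometrically onto an interval. Denote the inverse map by $g_x$. It also follows that $R(x)=R(y)$ whenever $x\sim y$ are both regular.

If $z\in R(x)$ lies between two regular points of $R(x)$, then $R(z)\subset R(x)$ by (R2), so $z$ is regular. Thus the *rays* $R(x)\cap G$ partition $G$, and $I_x=u(R(x)\cap G)$ is an interval. Call its endpoints $a_x\le b_x$. We use the rays that cross $S$:
$$
A=\{x\in G:a_x<0<b_x\},\qquad S_*=S\cap A,\qquad P:A\to S_*,\quad P(x)=g_x(0).
$$

These objects are Borel. Indeed, suppose $(x_k,r_k)\to(x,r)$ in $G\times\mathbb R$ and the points $g_{x_k}(r_k)$ are defined. They are bounded, and each limit point lies in $R(x)\cap\{u=r\}$, which has at most one element. So $(x,r)\mapsto g_x(r)$ is continuous on a relatively closed subset of $G\times\mathbb R$. Lemma 3 shows that $G$ is Borel. Hence so are $\{(x,r):r\in I_x\}$, the set $A$, and the maps $P,a,b$ on $A$.

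Let $q=P_\#(\mathfrak m|_A)$, and let $\mathfrak m_p$ be the conditional law of $u$ given $P=p$. For $q$-a.e. $p$ this is a probability measure on $I_p$, and
$$
\mathfrak m\big(P^{-1}(E)\cap u^{-1}(V)\big)=\int_E\mathfrak m_p(V)\,dq(p)\tag{1}
$$
for Borel sets $E\subset S_*$ and $V\subset\mathbb R$.

We say that $S$ has *finite outer curvature* if $(G\setminus A)\cap\{u>0\}$ is $\mathfrak m$-null. It has *finite curvature* if $(G\setminus A)\cap\{u<0\}$ is null as well.

### The theorem

**Theorem.** *For $q$-a.e. $p$, we have $\mathfrak m_p=h_p(r)\,dr$, where $h_p$ is positive and continuous on $(a_p,b_p)$ and has finite one-sided derivatives at $0$. Define*
$$
d\mathfrak m_S(p)=h_p(0)\,dq(p),\qquad H^+(p)=(\log h_p)'_+(0),\qquad H^-(p)=-(\log h_p)'_-(0),
$$
*and $H=\max\{H^+,-H^-\}$. Let $D=\operatorname{diam}X$ and $B_t(\Omega)=\{d(\cdot,\Omega)<t\}$.*

*If $S$ has finite outer curvature, then for all $t\in(0,D]$,*
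$$
\mathfrak m\big(B_t(\Omega)\setminus\Omega\big)\le\int\!\!\int_0^tJ_{H^+(p)}(r)\,dr\,d\mathfrak m_S(p).\tag{2}
$$
*If $S$ has finite curvature, then*
$$
\mathfrak m(X)\le\int\!\!\int_{-D}^DJ_{H(p)}(r)\,dr\,d\mathfrak m_S(p).\tag{3}
$$

This is [K1, Theorem 1.1], together with the facts needed to state it. To compare notation, the branching points of [K1] are the points $x$ for which $R(x)$ contains two unrelated points. They form our $X\setminus G$. The transport set of [K1] is $G$ minus the points with $R(x)=\{x\}$, all of which lie in $S$. The rays that meet $S$ at an interior parameter are indexed there, as here, by their point on $S$ [K1, Remark 5.1]. The sets marked $\dagger$ in [K1] omit only a null family of rays. By uniqueness of conditional measures, our hypotheses and $\mathfrak m_S$ agree with [K1, Definitions 5.2 and 5.7], and our $H^\pm$ agree with his $\mathfrak m_S$-almost everywhere.

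## 3. Contraction towards a compact set

A *shortest path to $C$* is a geodesic with $\gamma_1\in C$ and length $d(\gamma_0,C)$. Put
$$\omega_L(t)=\inf_{0\le\theta\le L}\tau_{1-t}(\theta)^N .$$
This function is positive and continuous on $[0,1)$, with $\omega_L(0)=1$. For $K\ge0$ it equals $(1-t)^N$.

**Lemma 1.** *Let $B$ be Borel with $\mathfrak m(B)>0$, let $C\neq\emptyset$ be compact, and suppose $\operatorname{diam}(B\cup C)<L<\infty$. There is a plan concentrated on shortest paths to $C$ with*
$$
\mu_0=\frac{\mathfrak m|_B}{\mathfrak m(B)},\qquad\mu_t\le\frac{\mathfrak m}{\omega_L(t)\,\mathfrak m(B)}\quad(0<t<1).
$$

*Proof.* Take a finite $\varepsilon$-net in $C$. Send each $x\in B$ to the first nearest net point, and spread its mass over the $\varepsilon$-ball about that point in proportion to $\mathfrak m$. This couples $\mu_0$ to a measure $\nu_\varepsilon\ll\mathfrak m$ supported within distance $\varepsilon$ of $C$. The cost is at most $\int(d(x,C)+2\varepsilon)^2d\mu_0$.

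Let $\Pi_\varepsilon$ be an optimal plan from $\mu_0$ to $\nu_\varepsilon$ satisfying (CD). For small $\varepsilon$ its geodesics have length less than $L$. Dropping the last term in (CD) gives the stated bound on its marginals.

By Arzelà–Ascoli and Prokhorov, the $\Pi_\varepsilon$ have a weak limit point $\Pi$ as $\varepsilon\to0$. The bounds pass to the limit. Moreover $\gamma_1\in C$ almost surely, and
$$\int d(\gamma_0,\gamma_1)^2\,d\Pi\le\int d(\gamma_0,C)^2\,d\Pi .$$
So $\Pi$-almost every $\gamma$ is a shortest path to $C$. ∎

## 4. Almost every point is regular

The next lemma is our only use of essential non-branching.

**Lemma 2.** *If $C_1,C_2$ are disjoint nonempty compact sets, the bisector $\{d(\cdot,C_1)=d(\cdot,C_2)\}$ is $\mathfrak m$-null.*

*Proof.* Otherwise it contains a compact set $B$ of positive measure. Put $C=C_1\cup C_2$ and fix $L>\operatorname{diam}(B\cup C)$. Let $\Pi^i$ be the plan from Lemma 1 for $B$ and $C_i$. Both plans are concentrated on shortest paths to $C$.

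The marginals $\mu^1_t,\mu^2_t$ are supported in the closed $tL$-neighbourhood $B^{tL}$ of $B$. If they are mutually singular, their sum obeys the same density bound as each of them, so
$$2\,\omega_L(t)\,\mathfrak m(B)\le\mathfrak m(B^{tL}).$$
This fails for small $t$, since $\mathfrak m(B^{tL})\to\mathfrak m(B)$. Fix $t\in(0,1)$ with $\mu^1_t\wedge\mu^2_t\ne0$.

Choose a random point $z$ with law proportional to $\mu^1_t\wedge\mu^2_t$. For $i=1,2$, choose $\gamma^i$ according to $\Pi^i$ conditioned on $\gamma_t=z$. The law of $\gamma^i$ is then absolutely continuous with respect to $\Pi^i$.

Both geodesics have speed $d(z,C)/(1-t)$. Let $\gamma^3$ follow $\gamma^1$ until time $t$ and $\gamma^2$ afterwards. It has constant speed, ends in $C$, and has length $d(\gamma^1_0,C)$. So it too is a shortest path to $C$.

Let $\Pi$ be the average of the laws of $\gamma^1$ and $\gamma^3$. It is optimal, because moving any $x$ into $C$ costs at least $d(x,C)^2$. Choose $s\in(t,1)$ with $2(1-s)L<d(C_1,C_2)$, so that $\gamma^1_s\ne\gamma^3_s$ almost surely. The restriction of $\Pi$ to $[0,s]$ is optimal, and both its end marginals are absolutely continuous by Lemma 1.

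Any set on which this restricted plan is concentrated almost surely contains both $\gamma^1|_{[0,s]}$ and $\gamma^3|_{[0,s]}$. These are distinct and agree on $[0,t]$, which contradicts essential non-branching. ∎

**Lemma 3.** *The set $X\setminus G$ is a countable union of closed null sets.*

*Proof.* If $x\notin G$, there are distinct $y_1,y_2\in R(x)$ at a common level $c\neq u(x)$. Slide both slightly towards $x$ along geodesics. By (R1), we may thus assume that $c$ is rational.

Choose disjoint closed balls containing $y_1$ and $y_2$, with rational radii and centres in a fixed countable dense set. Let $C_1,C_2$ be their intersections with $\{u=c\}$. Then
$$d(x,C_1)=d(x,C_2)=|u(x)-c|.$$
Conversely, a point satisfying these equalities is related to a point of $C_1$ and to a point of $C_2$, so it is not regular. There are countably many triples $(c,C_1,C_2)$. Each defines a closed set, which is null by Lemma 2. ∎

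## 5. The rays carry continuous densities

**Lemma 4.** *For $q$-a.e. $p$, we have $\mathfrak m_p=h_p\,dr$ with $h_p$ positive and continuous on $(a_p,b_p)$.*

*Proof.* Fix $o\in X$ and $n\in\mathbb N$, and write $\omega=\omega_{4n+1}$. Take rationals $c\in[-n,n]$ and $t\in(0,1)$, and a closed interval $V\subset[-n,n]$ with rational endpoints. Let $E$ be any Borel set of points $p\in S_*$ with $d(o,p)\le n$ and $c\in I_p$. Put
$$B=P^{-1}(E)\cap u^{-1}(V),\qquad C=\{u=c\}\cap\{d(o,\cdot)\le2n\}.$$

A shortest path from $g_p(r)\in B$ to $C$ has length $|r-c|$. It therefore runs along the ray of $p$, and at time $t$ it is at $g_p((1-t)r+tc)$. Lemma 1 and (1) give
$$\int_E\mathfrak m_p\big((1-t)V+tc\big)\,dq\ge\omega(t)\int_E\mathfrak m_p(V)\,dq ,$$
which is trivially true if $\mathfrak m(B)=0$. Since $E$ is arbitrary, almost every $p$ satisfies
$$
\mathfrak m_p\big((1-t)V+tc\big)\ge\omega(t)\,\mathfrak m_p(V)\tag{4}
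$$
for all the countably many choices of $n\ge d(o,p)$, $c\in I_p$, $t$ and $V$. Fix such a $p$. The mass of a closed interval is upper semicontinuous in its endpoints. Approximating $V$ from outside therefore extends (4) to all $t\in(0,1)$ and all closed intervals $V\subset[-n,n]$, including single points.

By (4), one atom would produce uncountably many. So $\mathfrak m_p$ has no atoms.

Let $\overline h(r)$ and $\underline h(r)$ be the upper and lower limits of $\mathfrak m_p(V)/|V|$ as nondegenerate closed intervals $V\ni r$ shrink to $r$. Let $w$ denote either function. Fix rationals $c_-<c_+$ in $I_p$, and take $n$ large.

For distinct $r,r'\in(c_-,c_+)$, write $r'=(1-t)r+tc$, where $c\in\{c_-,c_+\}$ and $t=|r'-r|/|c-r|\in(0,1)$. The map $V\mapsto(1-t)V+tc$ is a bijection from intervals containing $r$ to intervals containing $r'$, and it shortens them. Hence (4) gives the Harnack inequality
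$$w(r')\ge\omega(t)\,w(r).$$

The roles of $r$ and $r'$ can be exchanged, and in both directions the constant tends to $1$ as $r'\to r$. So on $(a_p,b_p)$ the function $w$ is identically $0$, identically $\infty$, or positive, finite and continuous.

The distribution function of $\mathfrak m_p$ is differentiable almost everywhere. Thus $\overline h=\underline h<\infty$ almost everywhere, and by continuity everywhere on $(a_p,b_p)$. The distribution function is therefore $C^1$ there, with derivative $h_p=\overline h$. Since $\mathfrak m_p$ has mass one and no atoms, $\mathfrak m_p=h_p\,dr$ and $h_p>0$. ∎

The formula $h_p(r)=\lim_k k\,\mathfrak m_p([r,r+1/k])$ shows that $h_p(r)$ is jointly measurable.

## 6. Concavity and the proof of the theorem

**Lemma 5.** *For $q$-a.e. $p$, we have $b_p-a_p\le\pi_\kappa$, and $f=h_p^{1/(N-1)}$ satisfies*
$$
\operatorname{sn}(r_1-r_0)f(r)\ge\operatorname{sn}(r_1-r)f(r_0)+\operatorname{sn}(r-r_0)f(r_1)\tag{5}
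$$
*whenever $a_p<r_0<r<r_1<b_p$.*

*Proof.* Fix rationals $r_0<r_1$, $\ell_0,\ell_1>0$ and $t\in(0,1)$. For $s\in[0,1]$ put
$$r_s=(1-s)r_0+sr_1,\qquad\ell_s=(1-s)\ell_0+s\ell_1,\qquad V_s=[r_s,r_s+\ell_s].$$
Let $E\subset S_*$ be a bounded Borel set with $q(E)>0$ on which $V_0\cup V_1\subset(a_p,b_p)$.

Choose $p$ with law $q|_E/q(E)$, and independently choose $\xi$ uniformly in $[0,1]$. Let $\Pi$ be the law of the geodesic $\gamma_s=g_p(r_s+\xi\ell_s)$. By (1) and Lemma 4, its marginals have densities $\rho_s$ with
$$\rho_s(\gamma_s)^{-1}=q(E)\,\ell_s\,h_p(r_s+\xi\ell_s).$$

Let $\Pi'$ be an optimal plan with the same end marginals that satisfies (CD). Then
$$
\int|u(\gamma_1)-u(\gamma_0)|^2d\Pi'\le\int d(\gamma_0,\gamma_1)^2d\Pi'\le\int d(\gamma_0,\gamma_1)^2d\Pi .
$$
The left side is the cost of some coupling of the uniform laws on $V_0$ and $V_1$. The right side is the cost of their monotone coupling, which is the unique optimal one. So equality holds throughout. Thus, $\Pi'$-almost surely, $\gamma_0\sim\gamma_1$ and $u(\gamma_1)$ is the image of $u(\gamma_0)$ under the increasing affine map from $V_0$ onto $V_1$. Since $\gamma_0$ is regular, these conditions determine $\gamma$ from $\gamma_0$. Hence $\Pi'=\Pi$.

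So (CD) holds for almost every $(p,\xi)$. Let $\xi\to0$ and use the continuity of $h_p$. With $\theta=r_1-r_0$, almost every $p\in E$ satisfies
$$
\big(\ell_th_p(r_t)\big)^{1/N}\ge\tau_{1-t}(\theta)\big(\ell_0h_p(r_0)\big)^{1/N}+\tau_t(\theta)\big(\ell_1h_p(r_1)\big)^{1/N}.\tag{6}
$$

Outside one null set of $p$, this holds for all rational data with $V_0\cup V_1\subset(a_p,b_p)$. The left side is finite, so $b_p-a_p\le\pi_\kappa$. By homogeneity in $(\ell_0,\ell_1)$ and continuity, (6) holds for all real $r_0<r_1$ in $(a_p,b_p)$, all $t\in(0,1)$ and all $\ell_0,\ell_1>0$.

Put $\alpha=\sigma_{1-t}(\theta)f(r_0)$ and $\beta=\sigma_t(\theta)f(r_1)$. Choose $\ell_0=\alpha/(1-t)$ and $\ell_1=\beta/t$. Then (6) reads
$$(\alpha+\beta)^{1/N}f(r_t)^{1-1/N}\ge\alpha+\beta .$$
Thus $f(r_t)\ge\alpha+\beta$, which is (5). ∎

**Proof of the Theorem.** Fix $p$ as in Lemmas 4 and 5. Inequality (5) is linear in $f$ and is an equality for $\operatorname{cs}$. It therefore holds for $f-f(0)\operatorname{cs}$, which vanishes at $0$. Taking in turn $r_0=0$, $r=0$ and $r_1=0$ shows that
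$$\varphi(r)=\frac{f(r)-f(0)\operatorname{cs}r}{\operatorname{sn}r}$$
is non-increasing on the whole set $(a_p,b_p)\setminus\{0\}$. Its one-sided limits at $0$ are thus finite, and they are the derivatives $f'_+(0)\le f'_-(0)$. So $H^\pm(p)$ exist, and $H^+(p)\le-H^-(p)=H(p)$. They are measurable in $p$, being limits of difference quotients.

Let $k\in[f'_+(0),f'_-(0)]$. We have $\varphi\le k$ where $\operatorname{sn}>0$, and $\varphi\ge k$ where $\operatorname{sn}<0$. Hence $f\le f(0)\operatorname{cs}+k\operatorname{sn}$ on $(a_p,b_p)$. Raising this to the power $N-1$ gives
$$
h_p(r)\le h_p(0)J_\lambda(r)\qquad\text{for }r\in(a_p,b_p),\quad\lambda\in[H^+(p),H(p)].\tag{7}
$$

Suppose $S$ has finite outer curvature. By Lemma 3 and $\mathfrak m(S)=0$, the sets $B_t(\Omega)\setminus\Omega$ and $A\cap\{0<u<t\}$ differ by a null set. So (1) and (7) give
$$
\mathfrak m\big(B_t(\Omega)\setminus\Omega\big)=\int\!\!\int_0^{\min(t,b_p)}h_p(r)\,dr\,dq(p)\le\int\!\!\int_0^tJ_{H^+(p)}(r)\,dr\,d\mathfrak m_S(p).
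$$

If $S$ has finite curvature, then likewise $\mathfrak m(X\setminus A)=0$. Since $(a_p,b_p)\subset[-D,D]$,
$$
\mathfrak m(X)=\int\!\!\int_{a_p}^{b_p}h_p(r)\,dr\,dq(p)\le\int\!\!\int_{-D}^DJ_{H(p)}(r)\,dr\,d\mathfrak m_S(p).\qquad∎
$$

**Remark.** As in [K1, Remark 5.1 and Corollary 4.3], we used rays with $a_p<0<b_p$. In (2) one may also admit rays that start at a regular point $p\in S$ and have $0<h_p(0+)<\infty$, so that $H^+(p)\in(-\infty,\infty]$ is still defined. Lemmas 4 and 5 use only $a_p<b_p$. Letting $r_0\downarrow0$ in (5) shows that $\varphi$ is non-increasing on $(0,b_p)$. This gives (7) for $r>0$ and $\lambda=H^+(p)$, with the convention $J_\infty=\infty$.

## 7. The equality case

The proof of the main theorem is complete. We add that the characterization of equality in (3) from [K1, Theorem 1.6] also follows quickly, without the isoperimetric rigidity theorem used there.

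Let $K>0$, rescale so that $K=N-1$, and let $X$ be an $RCD(K,N)$ space. Such a space is essentially non-branching [RS]. In this section only, we quote the maximal diameter theorem [K2]:

*If $d(x_-,x_+)=\pi$, then $X$ is a spherical suspension $[0,\pi]\times^{N-1}_{\sin}Y$ with poles $x_\pm$. Here $Y$ is an $RCD^*(N-2,N-1)$ space if $N\ge2$, and a point if $N<2$.*

For finite measures, $RCD^*$ and $RCD$ coincide [CMi].

**Corollary.** *Let $S$ have finite curvature. Equality holds in (3) if and only if $X$ is such a suspension and $S$ is a sphere of radius $\rho\in(0,\pi)$ about a pole. In that case $H$ is constant.*

*Proof.* Suppose equality holds. By (7) and the last display in the proof of the Theorem, for almost every $p$ the function $J_{H(p)}$ is positive on $(a_p,b_p)$ and vanishes almost everywhere on the rest of $[-D,D]$. Since $b_p-a_p\le D$, we have $-D<a_p<b_p<D$. So $a_p,b_p$ are consecutive zeros of $\cos+\frac{H(p)}{N-1}\sin$, and $b_p-a_p=\pi$.

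Fix one such $p$. The points $x_-=g_p(a_p)$ and $x_+=g_p(b_p)$ are the poles of a suspension. Every $z\in X$ then satisfies
$$d(x_-,z)+d(z,x_+)=\pi=u(x_+)-u(x_-).$$
Since $u$ is $1$-Lipschitz, this forces $u=a_p+d(x_-,\cdot)$. So $S$ is the sphere of radius $-a_p$ about $x_-$.

Conversely, let $S$ be such a sphere. The function $u$ has constant sign on each of the two balls forming $X\setminus S$, and finite curvature forces both signs to occur. Also $|u|=d(\cdot,S)$. After relabelling the poles and $\rho$ if necessary, $u=d(x_-,\cdot)-\rho$. The rays are the meridians, and $h_p(r)$ is proportional to $\sin^{N-1}(\rho+r)$ on $(-\rho,\pi-\rho)$. Thus $H=(N-1)\cot\rho$, and $h_p$, extended by zero, equals $h_p(0)J_H$ on $[-\pi,\pi]$. This gives equality in (3). ∎
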